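\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Failure of scattering for defocusing, mass-critical generalized KdV systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract:} We show that the scattering theorem for the defocusing, mass-critical generalized KdV equation is false for systems. For each $\alpha<1$ there are smooth, positive, homogeneous potentials, arbitrarily $C^{\alpha}$-close to $|u|^{6}/6$ on the unit sphere, whose system has a Schwartz solitary wave. No $C^{1}$-close potential has one. For focusing systems we obtain solitary waves far below the ground state, and solitary waves of negative energy.

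\section{Introduction}
We consider the generalized KdV system
\begin{equation}\label{1.1}
\partial_{t}u+\partial_{xxx}u=\partial_{x}(\nabla F(u)),\qquad u:\mathbf R\times\mathbf R\to\mathbf R^{N}.
\end{equation}
Throughout, $p\ge 2$ is real and $q=p+1$. A \emph{potential} is a function $F\in C^{\infty}(\mathbf R^{N}\setminus\{0\})$ with $F(\lambda u)=\lambda^{q}F(u)$ for $\lambda\ge0$. We measure potentials by their restrictions to the unit sphere $S$. The model potentials are
\[
F_{\mu}(u)=\frac{\mu}{q}|u|^{q},\qquad \mu=\pm1 .
\]
The system has the scaling symmetry $u\mapsto\lambda^{2/(p-1)}u(\lambda^{3}t,\lambda x)$, and it conserves the mass and the energy,
\[
M(u)=\int|u|^{2}dx,\qquad E(u)=\int \frac12|u_{x}|^{2}+F(u)\,dx .
\]
It is mass-critical when $p=5$, and we call it defocusing when $F>0$ on $S$.

\begin{definition}[Solitary wave]
A solitary wave of speed $c$ is a nonzero solution $u\in C^{\infty}(\mathbf R;\mathcal S(\mathbf R))$ of $(\ref{1.1})$ such that $u(t+T,x+cT)=u(t,x)$ for some $T>0$.
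\end{definition}

\noindent A solitary wave does not scatter in $L^{2}$ in either time direction. Indeed, the largest mass that a free Airy wave has in a unit interval tends to zero as $|t|\to\infty$, while for a solitary wave this quantity is periodic and positive.\vspace{3mm}

\noindent For $p=5$, small $L^{2}$ data scatter by \cite{KPV}, and that contraction argument applies to every potential. For $N=1$ and $F=F_{+}$, Dodson \cite{D} proved that all $L^{2}$ data scatter, using the reduction of \cite{KKSV} and the monotonicity formula of Tao \cite{T1}. See also \cite{KwSh}. The corresponding $H^{1}$ theorem for odd $p>5$ is in \cite{FLPV}.

In the scalar focusing case, scattering below the ground state mass for $p=5$ was recently proved in \cite{ZLL} and \cite{Res}. For $p>5$, scattering under suitable conditions below the ground state is proved in \cite{Sup}. For $p=5$, negative energy forces blowup when the mass is close to that of the ground state, by \cite{M}.\vspace{3mm}

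\noindent For the nonlinear Schr\"odinger equation, all three phenomena rest on one mechanism, the virial identity \cite{G}. It involves only the kinetic and potential energies, and it holds for every phase-invariant homogeneous system. For gKdV the known arguments are more delicate. It is natural to ask whether they too could be replaced by an argument that uses only scaling, the conservation laws, and the sign and size of the potential energy. We show that they cannot.

\begin{theorem}[Defocusing systems]\label{t1}
Let $p\ge2$, $0<\alpha<1$ and $\epsilon>0$. There is a potential $F$ on $\mathbf R^{18}$ with
\[
\|F-F_{+}\|_{C^{\alpha}(S)}<\epsilon
\]
for which $(\ref{1.1})$ has a solitary wave of speed $-2$ with $\|u(t)\|_{H^{1}}<\epsilon$.
\end{theorem}

\noindent For small $\epsilon$ this system is defocusing. When $p=5$, its solitary wave does not scatter and has infinite $L^{5}_{x}L^{10}_{t}$ norm. Thus the theorem of \cite{D} fails for systems, and so does that of \cite{FLPV}.

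\begin{theorem}[Focusing systems]\label{t2}
Let $p\ge2$, $0<\alpha<1$ and $\epsilon>0$. Each of the following holds for some potential $F$ on $\mathbf R^{18}$ with $\|F-F_{-}\|_{C^{\alpha}(S)}<\epsilon$.

1. There is a solitary wave of speed $-2$ with $\|u(t)\|_{H^{1}}<\epsilon$.

2. There is a solitary wave of speed $1$ with $E(u)<0$.
\end{theorem}

\noindent \textbf{Remark:} Let $Q>0$ be the decaying solution of $Q''+Q^{p}=Q$, and let $m=\max_{S}(-F)$ be attained at $e$. Then $(qm)^{-1/(p-1)}Q(x-t)e$ solves $(\ref{1.1})$ and optimizes the Gagliardo--Nirenberg inequality for $-\int F(u)$, by \cite{W} applied to $|u|$. Since $qm=1+O(\epsilon)$, the ground state thresholds of the system are within $O(\epsilon)$ of the scalar ones. By part 1, the ground state is therefore not the scattering threshold for systems, for any $p\ge5$. By part 2, negative energy implies neither finite nor infinite time blowup. The small data theory is not contradicted, because its threshold depends on derivatives of $F$.\vspace{3mm}

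\noindent The H\"older range in theorem \ref{t1} is sharp.

\begin{theorem}[Rigidity]\label{t3}
Let $F_{0}$ be a convex potential on $\mathbf R^{N}$ that is positive on $S$. If $\|F-F_{0}\|_{C^{1}(S)}$ is sufficiently small, then $(\ref{1.1})$ has no solitary wave.
\end{theorem}

\noindent Theorem \ref{t3} is Tao's computation \cite{T1}, with the observation that it is stable in $C^{1}$. The new results are theorems \ref{t1} and \ref{t2}.\vspace{3mm}

\noindent \textbf{Remark:} These theorems concern systems, and the potentials are not polynomials. They fall short of the two main scalar questions, which to our knowledge remain open: scattering up to the ground state for every $p>5$, and blowup for negative energy at arbitrary mass. They do show that a solution of either problem must use more than the variational structure.\vspace{3mm}

\noindent We build the solution first and fit the potential to it afterwards. This strategy is due to Tao, who used it to prove blowup for energy-supercritical defocusing wave and Schr\"odinger systems \cite{T2}, \cite{T3}. Removing errors with small, rapidly oscillating components goes back to Nash \cite{N}.

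The difficulty here is that the solution must not radiate. The potential is negligible far from the wave, so the wave must be exactly evanescent there. In between it must satisfy three nonlinear differential identities, which include the local conservation laws behind Tao's formula. We arrange these identities in a triangular form that can be solved exactly in finitely many steps.\vspace{3mm}

\noindent Section two constructs the evanescent tails, and section three derives the three identities. In section four we join the tails by a subsolution, and in section five we correct it to an exact profile. Section six constructs the potential and proves theorems \ref{t1} and \ref{t2}. Section seven proves theorem \ref{t3}.

\section{Evanescent tails}
We treat two cases together.
\[
\text{Case A: } c=-2,\ \mu=\pm1.\qquad\qquad \text{Case B: } c=1,\ \mu=-1.
\]
Set $\kappa=\sqrt{c+3}$ and $\omega=2(c+4)$. We identify $\mathbf C^{n}$ with $\mathbf R^{2n}$ and write $u\cdot v=\mathrm{Re}\sum\bar u_{j}v_{j}$.

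\begin{definition}[Channels and profiles]
A channel of frequency $\omega_{j}=\nu_{j}\omega$, where $\nu_{j}\ge0$ is an integer, is a pair of smooth complex functions $U_{j}(x),g_{j}(x)$ with
\begin{equation}\label{2.1}
g_{j}'=i\omega_{j}U_{j},\qquad\text{and } g_{j}=0\text{ if }\omega_{j}=0.
\end{equation}
A profile is a finite list of channels with $\nu_{1}=1$. For a profile we set
\[
A=\mathrm{diag}(-i\omega_{j}),\qquad G=U''-cU-g .
\]
\end{definition}

\noindent By $(\ref{2.1})$, the function
\begin{equation}\label{2.2}
u(t,x)=e^{tA}U(x-ct)
\end{equation}
satisfies $u_{t}+u_{xxx}=\partial_{x}[e^{tA}G(x-ct)]$, and $e^{tA}$ has period $2\pi/\omega$. So $(\ref{2.2})$ is a solitary wave provided that $U$ is a nonzero Schwartz function, $F$ is invariant under $e^{tA}$, and
\begin{equation}\label{2.3}
\nabla F(U(x))=G(x)\qquad\text{for all }x .
\end{equation}

\begin{lemma}[Tails]\label{l2}
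On some half line $[x_{*},\infty)$ there are channels of frequencies $\omega$ and $2\omega$ with
\[
G_{1}=\mu|U_{1}|^{p-1}U_{1},\qquad G_{2}=0 ,
\]
such that, as $x\to\infty$,
\begin{equation}\label{2.4}
(U_{1},U_{1}',U_{1}'')=e^{\lambda x}\big((1,\lambda,\lambda^{2})+o(1)\big),\qquad \lambda=-\kappa+i,
\end{equation}
and $U_{2}=e^{(-\kappa_{2}+ik_{*})x}$ with $\kappa_{2}>\kappa$ and $1<k_{*}<2$. These functions, $g_{1}$, $g_{2}$, and all their derivatives decay exponentially.
\end{lemma}

\noindent \emph{Proof:} The pair $U_{j}=e^{zx}$, $g_{j}=i\omega_{j}e^{zx}/z$ has $G_{j}=0$ exactly when $z^{3}-cz=i\omega_{j}$. If $k\ge1$ and $\omega_{j}=2k(4k^{2}+c)$, the roots are
\[
\pm\sqrt{c+3k^{2}}+ik,\qquad -2ik .
\]
The function $2k(4k^{2}+c)$ equals $\omega$ at $k=1$ and exceeds $2\omega$ at $k=2$. This gives $k_{*}$ and the second channel.

For the first channel, $Y=(U_{1},U_{1}',g_{1})$ must solve $Y'=BY+\mathcal N(Y)$, where $\mathcal N(Y)=(0,\mu|U_{1}|^{p-1}U_{1},0)$. The matrix $B$ has eigenvalues $\pm\kappa+i$ and $-2i$, so $\|e^{-sB}\|\lesssim e^{\kappa s}$ for $s\ge0$. For large $x_{*}$ the equation
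\[
Y(x)=e^{\lambda x}(1,\lambda,i\omega/\lambda)-\int_{x}^{\infty}e^{(x-s)B}\mathcal N(Y(s))\,ds
\]
is solved by contraction in a ball $|Y(x)|\le Ce^{-\kappa x}$. The integral is $O(e^{-p\kappa x})$, which gives $(\ref{2.4})$. After increasing $x_{*}$, $U_{1}$ does not vanish. Differentiating the equation then shows that every derivative of $Y$ is $O(|U_{1}|)$. $\Box$

\section{Local conservation of mass and energy}
For a profile, let $\rho=|U|^{2}$ and define
\begin{align}
\mathcal E&=\frac12|g|^{2}-\sum_{j}\omega_{j}\,\mathrm{Im}(\bar U_{j}U_{j}'),\label{3.1}\\
\mathcal M&=\frac12\rho''-\frac c2\rho-\frac32|U'|^{2},\label{3.2}\\
\mathcal V&=\frac1{p+3}\Big(\frac12\rho''-2c\rho-3\,U\cdot g\Big).\label{3.3}
\end{align}
Each of these is a sum of contributions from the separate channels.

\begin{lemma}\label{l3}
Every profile satisfies
\begin{equation}\label{3.4}
\mathcal E'=G\cdot AU,\qquad \mathcal M'=U\cdot G',\qquad 3\,U\cdot G=2\mathcal M+(p+3)\mathcal V .
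\end{equation}
\end{lemma}

\noindent \emph{Proof:} We have $g'=-AU$ and $\mathcal E=\frac12|g|^{2}+U'\cdot AU$. Since $A$ is skew,
\[
\mathcal E'=(U''-g)\cdot AU=G\cdot AU .
\]
Next, $\mathcal M=U\cdot U''-\frac12|U'|^{2}-\frac c2\rho$ and $U\cdot g'=0$, which gives the second identity. The third follows from $U\cdot G=\frac12\rho''-|U'|^{2}-c\rho-U\cdot g$. $\Box$\vspace{3mm}

\noindent Let
\[
H(u)=\frac{\mu}{q}|u_{1}|^{q},\qquad W(x)=H(U(x)).
\]
We call a profile \emph{exact} on a set if, on that set,
\begin{equation}\label{3.5}
\mathcal E=0,\qquad \mathcal V=W,\qquad \mathcal M=pW .
\end{equation}

\begin{lemma}\label{l4}
1. Suppose that $G=\nabla H(U)$ on a half line, where $U,g$ and their derivatives decay. Then the profile is exact on that half line.

2. Suppose that a profile is exact on $\mathbf R$. Then $R=G-\nabla H(U)$ is orthogonal to $U$, $AU$ and $U'$ at every point, and if $U$ is Schwartz,
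\begin{equation}\label{3.6}
\frac32\int|U'|^{2}=-\frac c2\int\rho-p\int W .
\end{equation}
\end{lemma}

\noindent \emph{Proof:} The vector $\nabla H(U)$ has inner products $qW$, $0$ and $W'$ with $U$, $AU$ and $U'$.

In part 1, $(\ref{3.4})$ gives $\mathcal E'=0$ and $\mathcal M'=(U\cdot G)'-G\cdot U'=pW'$. Hence $\mathcal E=0$ and $\mathcal M=pW$. The last identity in $(\ref{3.4})$ then gives $\mathcal V=W$.

In part 2, $(\ref{3.4})$ gives $G\cdot U=qW$, $G\cdot AU=0$, and $G\cdot U'=qW'-\mathcal M'=W'$. Integrating $\mathcal M=pW$ gives $(\ref{3.6})$. $\Box$\vspace{3mm}

\noindent To divide out scaling and rotation, define for $u_{1}\neq0$
\begin{equation}\label{3.7}
\pi(u)=\Big(\frac{u_{j}}{|u_{1}|}\Big(\frac{\bar u_{1}}{|u_{1}|}\Big)^{\nu_{j}}\Big)_{j\ge2},\qquad \Gamma(x)=\pi(U(x)).
\end{equation}
The map $\pi$ is a submersion, and it is invariant under $e^{tA}$ and under positive dilations. The kernel of $d\pi$ at $u$ is spanned by $u$ and $Au$. Also $|u|^{2}=|u_{1}|^{2}(1+|\pi(u)|^{2})$.

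\section{Subsolution}
Away from the tails we first impose only the inequality $\mathcal M>pW$. The first channel carries almost all of the mass. The next three make $\Gamma$ an embedded curve. The fifth is a reservoir for use in section five.

\begin{proposition}\label{p4}
Let $\eta>0$. There are numbers $0<\delta<L$ and a profile with frequencies $\omega,2\omega,2\omega,0,0$ that has the following properties. Here $y=L-|x|$.

1. $U_{1}$ vanishes nowhere, $|\Gamma|<\eta$, and $\Gamma(x)\to0$ as $|x|\to\infty$.

2. $U$ and $g$ are Schwartz. For $|x|\ge L$ we have $G=\nabla H(U)$ and $U_{5}=0$.

3. The curve $(\Gamma_{2},\Gamma_{3},\Gamma_{4})$ is an injective immersion of $\mathbf R$ into $\mathbf C^{3}\setminus\{0\}$.

4. On $(-L,L)$, $U_{5}=\beta$ is real and positive, and $\mathcal M>pW$.

5. For $0<y<\delta$,
\begin{equation}\label{4.1}
\beta=e^{-1/y},\qquad \mathcal V=W,\qquad \mathcal M=pW+e^{-2/y},\qquad \mathcal E=-\frac12e^{-4/y}.
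\end{equation}

6. In case A, $\int\rho+\sup\rho<\eta$. In case B,
\begin{equation}\label{4.2}
\int\Big(\frac{p-3}{3q}|U_{1}|^{q}-\frac16|U_{1}|^{2}\Big)dx<0 .
\end{equation}
\end{proposition}

\noindent \emph{Proof:} We work from right to left. Fix a large $b$, and use the tails of lemma \ref{l2} for $x\ge b$. Until step four, $y=b-x$, only channels $1$, $2$ and $5$ are present, and $o(1)$ refers to $b\to\infty$. Write
\[
U_{1}=re^{i\theta},\quad \ell=r'/r,\quad k=\theta',\qquad U_{2}=r_{2}e^{i\theta_{2}},\quad k_{2}=\theta_{2}' .
\]
By $(\ref{2.4})$, on the tail
\begin{equation}\label{4.3}
\ell=-\kappa+o(1),\qquad \ell'=o(1),\qquad k=1+o(1).
\end{equation}

\noindent \textbf{Step 1: Leaving the tail.} Keep $r_{2}=e^{-\kappa_{2}x}$, and let $\beta=e^{-1/y}$. All the functions $e^{-j/y}$ are extended by zero to $y\le0$. We regard $(\ref{2.1})$ and the last three equations of $(\ref{4.1})$ as a system for $r,\theta,\theta_{2},g_{1},g_{2}$.

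The equation $\mathcal V=W$ determines $\rho''$, and hence $r''$, as a smooth function of $(x,r,r',\theta,\theta_{2},g_{1},g_{2})$. The equations for $\mathcal M$ and $\mathcal E$ then prescribe
\[
r^{2}k^{2}+r_{2}^{2}k_{2}^{2}\qquad\text{and}\qquad r^{2}k+2r_{2}^{2}k_{2}
\]
as smooth functions of the same variables. The Jacobian of this pair with respect to $(k,k_{2})$ is $2r^{2}r_{2}^{2}(2k-k_{2})$. It is nonzero at $x=b$, since there $k=1+o(1)$ and $k_{2}=k_{*}<2$.

By the implicit function theorem we have a smooth system of ordinary differential equations near the state at $x=b$. By lemma \ref{l4}, the tail solves it for $x\ge b$. So the tail extends smoothly to a solution on $[b-3\delta,\infty)$ for some $\delta>0$.

Take $\delta$ small, depending on $b$. By continuity, $(\ref{4.3})$ still holds on $[b-3\delta,b]$, and $g_{2}$ and its first three derivatives are $O(e^{-\kappa_{2}b})$ there.\vspace{3mm}

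\noindent \textbf{Step 2: Gaining a margin.} The contribution of the first channel to $\mathcal M-pW$ is $r^{2}\Lambda$, where
\begin{equation}\label{4.4}
\Lambda=\ell'+\frac12\ell^{2}-\frac32k^{2}-\frac c2-\frac{\mu p}{q}r^{p-1}.
\end{equation}
Let $k_{0}\in(0,\frac12]$ be a constant independent of $b$, to be fixed in step three. On $[b-3\delta,b-2\delta]$, replace $k$ by a smooth function that lies between $k_{0}$ and $k$, equals $k_{0}$ near the left endpoint, and equals $k$ near the right endpoint. Leave $r$ and the other channels unchanged there. This can only increase $\mathcal M$. Further to the left, keep $k=k_{0}$. We always obtain $\theta$ and $g_{1}$ by integrating from the right.

Extend $g_{2}$ smoothly to the left of $b-3\delta$, so that it vanishes for $x\le b-2$ and has $C^{3}$ norm $O(e^{-\kappa_{2}b})=o(r(b))$. Define $U_{2}$ by $(\ref{2.1})$. Extend $\beta$ to a positive function that is constant for $x\le b-2$ and has $C^{2}$ norm $o(r(b))$. This is possible when $\delta$ is small.

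Channels $2$ and $5$ then contribute $o(r(b)^{2})$ to both $\rho$ and $\mathcal M$. To obtain $\mathcal M>pW$ and $|\Gamma|<\eta$ for large $b$, it therefore suffices to extend $\ell$ to $x\le b-3\delta$ so that
\begin{equation}\label{4.5}
r\ge r(b)\qquad\text{and}\qquad\Lambda\ge\gamma ,
\end{equation}
where $\gamma>0$ is independent of $b$.\vspace{3mm}

\noindent \textbf{Step 3: Reaching a plateau.} In case A we have $\kappa=1$. Take $k_{0}=\frac12$, and extend $\ell$ so that
\[
-2\le\ell\le0,\qquad \ell'\ge-\frac14,\qquad \ell=0\text{ for }x\le b-6 .
\]
Then $r(b)\le r\le e^{12}r(b)$. For large $b$,
\[
\Lambda\ge-\frac14-\frac38+1-r^{p-1}\ge\frac14 .
\]

In case B we have $\kappa=2$. Put $s=\frac pq r^{p-1}$. Fix $s_{0}\in(\frac12,1)$ so close to $\frac12$ that
\begin{equation}\label{4.6}
\frac{p-3}{3p}s_{0}<\frac16 ,
\end{equation}
and fix $k_{0}\in(0,\frac12]$ with $\gamma:=s_{0}-\frac12-\frac32k_{0}^{2}>0$. By $(\ref{4.4})$ it suffices to have
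\[
\ell'+\frac12\ell^{2}+s\ge s_{0}.
\]
Moving to the left, we pass through four stages.

(i) Keep $|\ell+2|\le\frac1{10}$ and $|\ell'|\le\frac1{10}$, and bring $\ell$ to the constant $-2$. The amplitude $r$ grows. Continue until $s\ge4$.

(ii) On an interval of length $4$, raise $\ell$ monotonically from $-2$ to $2$, with $\ell'\ge-2$ and with $\ell$ odd about the midpoint. Then $s\ge4$ throughout.

(iii) Keep $\ell=2$, so that $r$ decreases, until $s$ is slightly larger than $s_{0}$.

(iv) Lower $\ell$ monotonically to $0$, on an interval placed so that $s$ arrives at $s_{0}$. Here $\ell'\ge0$ and $s\ge s_{0}$.

The required inequality holds in each stage, and it continues to hold afterwards with $\ell=0$. This proves $(\ref{4.5})$ in both cases.\vspace{3mm}

\noindent \textbf{Step 4: Reflection.} On a left half line we now have
\[
U_{1}=r_{0}e^{i(k_{0}x+\theta_{0})},\qquad g_{1}=\frac{\omega}{k_{0}}U_{1}+C_{0},
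\]
with constants $r_{0},\theta_{0},C_{0}$. Every closed interval of length $\pi/k_{0}$ in this half line contains a point $x_{0}$ at which $C_{0}/U_{1}(x_{0})$ is real. Choose such a point in the interior of the half line, with $x_{0}\le b-7$. Translate it to the origin and set $L=b-x_{0}$. Multiply the first channel by a unimodular constant so that $U_{1}(0)>0$. This does not change $(\ref{3.1})$--$(\ref{3.3})$.

Near the origin we now have $U_{1}(-x)=\overline{U_{1}(x)}$ and $g_{1}(-x)=\overline{g_{1}(x)}$. Use these formulas to redefine the first channel for $x<0$, and extend $\beta$ evenly. Channel $2$ is supported in $x>0$. Let
\[
U_{3}(x)=\overline{U_{2}(-x)},\qquad g_{3}(x)=\overline{g_{2}(-x)} .
\]
The reflection preserves $(\ref{2.1})$ and the tail equations, and $\mathcal E,\mathcal M,\mathcal V,W$ are even. So properties 1, 2, 4 and 5 hold.

In case A take $b-x_{0}\le7+2\pi$. Then $\int\rho+\sup\rho\lesssim e^{-2b}$. In case B, the integrand of $(\ref{4.2})$ is a negative constant on the plateau, by $(\ref{4.6})$. So $(\ref{4.2})$ holds if we take $x_{0}$ far enough to the left. This gives property 6.\vspace{3mm}

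\noindent \textbf{Step 5: Embedding.} Let $U_{4}=\sigma\chi(x)e^{ix/L}$, where $\chi\ge0$ is smooth and is positive exactly for $|x|<L-\delta$. The inequalities in properties 1, 4 and 6 are strict and $U_{4}$ is supported in a compact subset of $(-L,L)$. So they persist for small $\sigma>0$.

For $|x|<L-\delta$ we have $\Gamma_{4}\ne0$ and $\arg\Gamma_{4}=x/L$. For $x\ge L-\delta$ we have $\Gamma_{3}=\Gamma_{4}=0$, while $|\Gamma_{2}|=r_{2}/r$ is positive with logarithmic derivative $-\kappa_{2}-\ell<0$. For $x\le-L+\delta$ the same holds by reflection, with $\Gamma_{2}$ and $\Gamma_{3}$ exchanged. This proves property 3. $\Box$

\section{High frequency corrections}
\begin{proposition}\label{p5}
The profile of proposition \ref{p4} can be changed into a profile with nine channels that is exact on $\mathbf R$. Channels $1$ to $4$ and the function $\rho$ are unchanged, and channels $5$ to $9$ are supported in $[-L,L]$.
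\end{proposition}

\noindent \emph{Proof:} By lemma \ref{l4} the profile is already exact for $|x|\ge L$. Whenever we add a channel $j$, we take its density out of the reservoir. That is, we replace $\beta$ by
\[
\tilde\beta=(\beta^{2}-|U_{j}|^{2})^{1/2}.
\]
Then $\rho$ and $W$ do not change. By $(\ref{3.1})$--$(\ref{3.3})$, the other quantities change by
\begin{equation}\label{5.1}
\begin{aligned}
\Delta\mathcal V&=-\frac3{p+3}U_{j}\cdot g_{j},\\
\Delta\mathcal M&=-\frac32\big(|U_{j}'|^{2}+(\tilde\beta')^{2}-(\beta')^{2}\big),\\
\Delta\mathcal E&=\frac12|g_{j}|^{2}-\omega_{j}\,\mathrm{Im}(\bar U_{j}U_{j}').
\end{aligned}
\end{equation}
Suppose that $U_{j}$ is supported in a fixed compact subset of $(-L,L)$ and is sufficiently small in $C^{1}$. Then $\tilde\beta$ is smooth and positive on $(-L,L)$, the inequality $\mathcal M>pW$ persists there, and $(\ref{4.1})$ persists with a smaller $\delta$.

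Each new channel is specified by $\omega_{j}>0$ and $g_{j}$. If $g_{j}=ae^{i\phi}$ with $a$ and $\phi$ real, then
\begin{equation}\label{5.2}
U_{j}=\omega_{j}^{-1}(a\phi'-ia')e^{i\phi},\qquad U_{j}\cdot g_{j}=\omega_{j}^{-1}a^{2}\phi' .
\end{equation}
All frequencies below are integer multiples of $\omega$.\vspace{3mm}

\noindent \textbf{Step 1: $\mathcal V=W$.} The function $\mathcal V-W$ has compact support in $(-L,L)$. Choose a real $\chi\in C_{c}^{\infty}(-L,L)$ equal to $1$ on this support, and let
\[
g_{6}=\omega_{6}^{1/2}\chi e^{i\phi},\qquad \phi'=\frac{p+3}{3}(\mathcal V-W).
\]
By $(\ref{5.2})$, $U_{6}\cdot g_{6}=\phi'$ and $\|U_{6}\|_{C^{1}}=O(\omega_{6}^{-1/2})$. Fix $\omega_{6}$ large. By $(\ref{5.1})$ we now have $\mathcal V=W$ everywhere.\vspace{3mm}

\noindent \textbf{Step 2: $\mathcal E<0$.} By $(\ref{4.1})$, $\mathcal E$ is negative outside a compact subset of $(-L,L)$. So we can choose a real $a\in C_{c}^{\infty}(-L,L)$ with $\mathcal E-\frac12a^{2}<0$ on $(-L,L)$. Let $n=\omega_{7}^{1/3}$ and $\omega_{8}=\omega$, and set
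\[
g_{7}=ae^{inx},\qquad g_{8}=\omega^{1/2}n^{-1}ae^{-ix}.
\]
By $(\ref{5.2})$, $U_{7}\cdot g_{7}=n^{-2}a^{2}=-U_{8}\cdot g_{8}$, so $\mathcal V$ is unchanged. Both $U_{7}$ and $U_{8}$ are $O(n^{-1})$ in $C^{1}$. Since $U_{7}=n^{-3}(na-ia')e^{inx}$,
\[
\omega_{7}\,\mathrm{Im}(\bar U_{7}U_{7}')=a^{2}+O(n^{-2}).
\]
Channel $8$ contributes $O(n^{-2})$ to $\mathcal E$. Hence $\Delta\mathcal E=-\frac12a^{2}+O(n^{-2})$, and the error is supported in the support of $a$. Fix $n$ large. Then $\mathcal E<0$ on all of $(-L,L)$.\vspace{3mm}

\noindent \textbf{Step 3: $\mathcal E=0$.} Let $g_{9}=(-2\mathcal E)^{1/2}$. This function is smooth on $\mathbf R$, because it is positive on $(-L,L)$, equals $e^{-2/y}$ for small $y>0$, and vanishes for $y\le0$.

Since $g_{9}$ is real, $U_{9}=-ig_{9}'/\omega_{9}$ is purely imaginary. Thus $U_{9}\cdot g_{9}=0$ and $\mathrm{Im}(\bar U_{9}U_{9}')=0$. So $\mathcal V$ is unchanged and the new $\mathcal E$ is exactly zero.

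This channel reaches the endpoints $\pm L$, so we check the reservoir there. For small $y>0$,
\[
\tilde\beta=e^{-1/y}\big(1-4\omega_{9}^{-2}y^{-4}e^{-2/y}\big)^{1/2}.
\]
By $(\ref{5.1})$, $\Delta\mathcal M$ and each of its derivatives is $O(\omega_{9}^{-2}y^{-C}e^{-4/y})$, with $C$ depending on the number of derivatives. On compact subsets of $(-L,L)$, $U_{9}$ is $O(\omega_{9}^{-1})$ in $C^{1}$. Fix $\omega_{9}$ large, and rename $\tilde\beta$ as $\beta$. Then $\beta>0$ and $\mathcal M>pW$ on $(-L,L)$. Moreover
\begin{equation}\label{5.3}
e^{1/y}\beta\qquad\text{and}\qquad e^{2/y}(\mathcal M-pW)
\end{equation}
extend smoothly to $y=0$, with value $1$.\vspace{3mm}

\noindent \textbf{Step 4: $\mathcal M=pW$.} Replace $U_{5}=\beta$ by $U_{5}=\beta e^{i\phi}$, where
\[
\phi'=\beta^{-1}\Big(\frac23(\mathcal M-pW)\Big)^{1/2}.
\]
By $(\ref{5.3})$, $\phi$ is smooth on $[-L,L]$, so $U_{5}$ is smooth on $\mathbf R$. This channel has frequency zero, so $\rho$, $\mathcal V$ and $\mathcal E$ do not change. The quantity $\mathcal M$ decreases by $\frac32\beta^{2}(\phi')^{2}=\mathcal M-pW$. All three equations $(\ref{3.5})$ now hold. $\Box$

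\section{Construction of the potential}
\noindent \emph{Proof of theorems \ref{t1} and \ref{t2}:} Let $\eta>0$ be small, and let $U:\mathbf R\to\mathbf C^{9}$ be the exact profile of proposition \ref{p5}. Since $\rho$ and the first four channels were not changed, $|\Gamma|<\eta$. Also $\Gamma$ is an injective immersion into $\mathbf C^{8}\setminus\{0\}$ that tends to $0$ at both ends.\vspace{3mm}

\noindent We first replace $F_{\mu}$ by $H$ in a thin cone. Fix a smooth $\psi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Set
\[
F_{*}(u)=F_{\mu}(u)+\psi\big(|\pi(u)|/\eta\big)\big(H(u)-F_{\mu}(u)\big),
\]
with $F_{*}=F_{\mu}$ where $u_{1}=0$. This is a potential. It is invariant under $e^{tA}$, and it equals $H$ near every $U(x)$.

On $S$, in the cone $|\pi(u)|\le2\eta$, the function $H-F_{\mu}$ is $O(\eta^{2})$ and its gradient is $O(\eta)$. Since $|\pi(u)|^{2}=|u|^{2}/|u_{1}|^{2}-1$ does not depend on the frequencies,
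\begin{equation}\label{6.1}
\|F_{*}-F_{\mu}\|_{C^{1}(S)}\lesssim_{p}\eta .
\end{equation}

\noindent It remains to produce the force $R=G-\nabla H(U)$, which is supported in $[-L,L]$. By lemma \ref{l4}, $R(x)$ annihilates the kernel of $d\pi$ at $U(x)$. Hence there is a unique smooth $\xi:\mathbf R\to\mathbf C^{8}$, supported in $[-L,L]$, with
\begin{equation}\label{6.2}
R(x)\cdot v=|U_{1}(x)|^{q}\,\xi(x)\cdot d\pi_{U(x)}(v)\qquad\text{for all }v\in\mathbf C^{9}.
\end{equation}
Taking $v=U'(x)$ and using lemma \ref{l4} again, we get $\xi\cdot\Gamma'=0$.

For small $\tau>0$, the points
\[
\Gamma(x)+v,\qquad |x|<L+1,\quad v\perp\Gamma'(x),\quad |v|<3\tau,
\]
form a tubular neighborhood on which $(x,v)$ are smooth coordinates. Define
\[
\Phi(\Gamma(x)+v)=\psi(|v|/\tau)\,\xi(x)\cdot v ,
\]
and extend $\Phi$ by zero. Its support is a compact subset of the tube and lies within distance $2\tau$ of $\Gamma([-L,L])$. For small $\tau$ it avoids the compact set $\{0\}\cup\Gamma(\{|x|\ge L+1\})$. Since $\xi\perp\Gamma'$,
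\begin{equation}\label{6.3}
\Phi(\Gamma(x))=0,\qquad\nabla\Phi(\Gamma(x))=\xi(x)\qquad\text{for all }x\in\mathbf R .
\end{equation}
With the profile fixed and $\tau\to0$, we have $\|\Phi\|_{L^{\infty}}=O(\tau)$ and $\|\nabla\Phi\|_{L^{\infty}}=O(1)$. Hence $\|\Phi\|_{C^{\alpha}}=O(\tau^{1-\alpha})$.\vspace{3mm}

\noindent Now let
\[
F(u)=F_{*}(u)+|u_{1}|^{q}\Phi(\pi(u)).
\]
The last term vanishes near the points of $S$ where $u_{1}=0$. So $F$ is a potential on $\mathbf R^{18}$, and it is invariant under $e^{tA}$. Choosing first $\eta$ and then $\tau$ small, $(\ref{6.1})$ gives $\|F-F_{\mu}\|_{C^{\alpha}(S)}<\epsilon$. By $(\ref{6.2})$ and $(\ref{6.3})$,
\[
F(U)=W,\qquad\nabla F(U)=\nabla H(U)+R=G .
\]
This is $(\ref{2.3})$, so $(\ref{2.2})$ is a solitary wave of speed $c$.\vspace{3mm}

\noindent In case A, property 6 of proposition \ref{p4} and $(\ref{3.6})$ give $\|U\|_{H^{1}}^{2}\lesssim_{p}\eta$. This proves theorem \ref{t1} and part 1 of theorem \ref{t2}. The $L^{5}_{x}L^{10}_{t}$ norm is infinite because $\int|U(x-ct)|^{10}dt$ is a positive constant independent of $x$.

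In case B, $(\ref{3.6})$ and $(\ref{4.2})$ give
\[
E(u)=-\frac16\int\rho-\frac{p-3}{3}\int W\le\int\Big(\frac{p-3}{3q}|U_{1}|^{q}-\frac16|U_{1}|^{2}\Big)<0 .
\]
This proves part 2 of theorem \ref{t2}. $\Box$\vspace{3mm}

\noindent \textbf{Remark:} Near $\mathbf C\times\{0\}$, away from the origin, we have $F=H$. So these systems contain the scalar equation with nonlinearity $\mu|u|^{p-1}u$ as an invariant subsystem.

\section{Monotonicity formula}
\noindent \emph{Proof of theorem \ref{t3}:} We follow \cite{T1}. For a nonzero Schwartz function $u$, write $G=\nabla F(u)$, $D=\int|u_{x}|^{2}$ and $P=\int u\cdot G=q\int F(u)$. Integrating by parts, a Schwartz solution satisfies
\[
\frac d{dt}\int x|u|^{2}=-J,\qquad \frac d{dt}\int x\Big(\frac12|u_{x}|^{2}+F(u)\Big)=-K,
\]
where
\[
J=3D+\frac{2p}{q}P,\qquad K=\int\frac32|u_{xx}|^{2}-2u_{xx}\cdot G+\frac12|G|^{2}.
\]
For a solitary wave, the averages of $J$ and $K$ over a period are $-cM$ and $-cE$. So
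\[
\mathcal T_{F}(u)=K-\frac{EJ}{M}
\]
has average zero. It suffices to show that $\mathcal T_{F}(u)>0$ for every nonzero Schwartz $u$.

First take $F=F_{0}$. Write $-u_{xx}=\frac DMu+z$ and $G=\frac PMu+h$, so that $z$ and $h$ are orthogonal to $u$ in $L^{2}$. Since $E=\frac12D+\frac1qP$,
\[
\mathcal T_{F_{0}}=\frac32\|z\|_{2}^{2}+2\langle z,h\rangle+\frac12\|h\|_{2}^{2}+\frac{p-1}{q}\frac{DP}{M}+\frac{(p-1)^{2}}{2q^{2}}\frac{P^{2}}{M}.
\]
Convexity gives
\[
\frac{DP}{M}+\langle z,h\rangle=\int u_{x}\cdot\nabla^{2}F_{0}(u)u_{x}\ge0 .
\]
Hence $2\langle z,h\rangle\ge\frac{17}{10}\langle z,h\rangle-\frac3{10}\frac{DP}{M}$. Because $(\frac{17}{10})^{2}<3$ and $\frac{p-1}{q}\ge\frac13>\frac3{10}$,
\begin{equation}\label{7.1}
\mathcal T_{F_{0}}\gtrsim\|z\|_{2}^{2}+\|G\|_{2}^{2}+\frac{DP}{M}.
\end{equation}

Now suppose that $\|F-F_{0}\|_{C^{1}(S)}\le\epsilon\le1$, and keep the notation $G$, $P$ for the potential $F_{0}$. By homogeneity and positivity,
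\[
|\nabla F(u)-G|\lesssim\epsilon|u|^{p},\qquad |u|^{p}\lesssim|G|,\qquad\int|u|^{q}\lesssim P .
\]
Therefore
\[
\Big|\int u_{xx}\cdot(\nabla F(u)-G)\Big|\lesssim\epsilon\Big(\|z\|_{2}\|G\|_{2}+\frac{DP}{M}\Big).
\]
Since $P^{2}/M\le\|G\|_{2}^{2}$, the remaining terms of $\mathcal T_{F}-\mathcal T_{F_{0}}$ are $O(\epsilon)(\|G\|_{2}^{2}+DP/M)$. By $(\ref{7.1})$, $\mathcal T_{F}(u)>0$ when $\epsilon$ is small. $\Box$

\end{document}
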